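\documentclass[envcountsame,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\AU}{\mathbin{\ms{AU}}}
\newcommand{\EU}{\mathbin{\ms{EU}}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\renewcommand{\Pr}{\textup{Pr}}

\title{A Short Proof for Parity Model Checking\\ of Branching Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A stochastic branching process generates a random infinite tree.
Chen, Dr\"ager and Kiefer proved that the probability that a deterministic parity tree automaton accepts this tree
is a component of the least solution of a polynomial system which can be constructed in polynomial time.
Hence threshold questions about this probability are in PSPACE, and in P for the thresholds $0$ and~$1$.
We give a short proof of the full theorem.
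It consists of two applications of one fairness lemma, and the lemma is proved by checking an inequality on cylinder sets.
A third application recovers their bounds for the logic PTTL.
\end{abstract}

\section{Introduction} \label{sec:intro}

Suppose that a job (type~$J$) can split in two, fail and wait for a retry (type~$R$), or halt (type~$H$),
and that all jobs act independently according to the rules
\begin{equation} \label{eq:example}
 J \tr{0.6} JJ, \qquad J \tr{0.1} R, \qquad J \tr{0.3} H, \qquad R \tr{1} J, \qquad H \tr{1} H.
\end{equation}
This \emph{branching process} turns a single job into a random infinite tree.
How likely is it that no branch of the tree contains infinitely many retries?

It certainly suffices that every branch halts, and a quadratic equation shows that this has probability~$\frac12$.
But halting is not necessary.
For instance, take an infinite branch of splitting jobs, each of whose side children retries once and then halts.
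This tree has infinitely many retries, yet at most one on each branch.
The answer is nevertheless~$\frac12$, because the trees that meet the specification without halting form a null set.
To prove this, one has to line up infinitely many retries on a \emph{single} branch.

Chen, Dr\"ager and Kiefer~\cite{CDK} solved the general problem.
Their main theorem says that, for any branching process and any deterministic parity tree automaton,
the acceptance probability is given by the least solution of a probabilistic polynomial system computable in polynomial time.
They (1)~form the product of process and automaton,
(2)~replace the parity condition by the requirement that all branches hit a certain set of types,
and (3)~write down the classical extinction equations for that requirement.
The difficulty lies in the correctness of step~(2).
Their proof analyses three procedures that unfold the tree in stages.
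It distinguishes whether the set of first returns to a type can be infinite,
and if so compares the process with a supercritical single-type process.

We keep their algorithm and give a new proof for step~(2), which needs none of these devices.
Call a node of odd colour a \emph{seed} if it starts an infinite path on which a return to its type,
without passing a higher colour, remains possible forever.
A branch that violates the parity condition obviously contains seeds.
Conversely, a fairness lemma shows that almost surely every seed leads, without passing a higher colour,
to another seed of the same type. Iterating gives a violating branch.
The point is to look for the next \emph{seed} rather than for the next node of the same type:
below an arbitrary such node the search may get stuck, but below a seed it can be repeated.

\vspace{2mm}
\noindent\emph{Related work.}
The theorems proved here are those of~\cite{CDK}.
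Our sets $C_Y$ and~$B$ are essentially the complements of the sets $N_Y$ and~$G$ used there.
Like~\cite{CDK}, we quote algorithms for polynomial systems~\cite{EY,EGK,ESY}; they play no part in the correctness of step~(2).
For parity word automata, Kiefer, Semukhin and Widdershoven~\cite{KSW} place the probability-one problem in NC, relying on results of~\cite{CDK}.
Michalewski and Mio~\cite{MM} and Niwi\'nski, Parys and Skrzypczak~\cite{NPS} treat larger classes of tree automata
by nested fixed points and the theory of the reals, without obtaining the complexity bounds considered here.

The idea behind the fairness lemma is old.
The lemma can also be read off from L\'evy's zero--one law~\cite[Chap.~14]{Williams},
a traditional tool for extinction questions (see e.g.~\cite{Jagers}).
Its counterparts in verification are the fairness of finite Markov chains~\cite[Chap.~10]{BK}
and the decisiveness of globally coarse chains~\cite{ABM}.
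For branching processes, related statements about the types present in the population appear in~\cite{BBHZ,FFFY}.
Our contribution is to apply this idea to seeds, which are defined by their entire infinite subtrees,
and thereby to control a single branch.

\vspace{2mm}
\noindent\emph{Organisation of the paper.}
Section~\ref{sec:preli} fixes notation and states the quoted results.
Section~\ref{sec:parity} proves the main theorem, Section~\ref{sec:logic} treats PTTL, and Section~\ref{sec:conclusions} concludes.
The appendix recalls the derivation of the extinction equations.

\section{Preliminaries} \label{sec:preli}

\begin{definition}[Branching process]
A \emph{branching process}~$\Delta$ consists of a finite set~$\Gamma$ of \emph{types}
and finitely many \emph{rules} $X \tr{p} Y_1 \cdots Y_k$, where $k \ge 1$ and $X,Y_1,\dots,Y_k \in \Gamma$.
The probabilities~$p$ are positive rationals, and those of the rules for each~$X$ add up to~$1$.
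\end{definition}
The \emph{type graph} has an edge from $X$ to~$Y$ if $Y$ occurs on the right of a rule for~$X$.
Every type counts as reachable from itself.

A \emph{tree} is an ordered tree labelled with types, in which the children of every node spell the right-hand side of a rule for its type.
Nodes are addressed by words in~$\N^*$, and $t_u$ is the subtree of~$t$ at node~$u$.
A \emph{path} (finite) or \emph{branch} (infinite) starts at the root and moves from parent to child.
For $C \subseteq \Gamma$, it is a \emph{$C$-path} or \emph{$C$-branch} if all its nodes have types in~$C$.

Let $C,\Lambda \subseteq \Gamma$.
We write $C \AU \Lambda$ (resp.\ $C \EU \Lambda$) for the set of trees in which every (resp.\ some) branch
has a node with type in~$\Lambda$ that is preceded only by types in~$C$.
We abbreviate $\Gamma \AU \Lambda$ to $\ms{AF}\Lambda$, and write $\ms{EG}\,C$ for the set of trees with a $C$-branch.
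Thus $\ms{EG}\,C$ is the complement of $\ms{AF}(\Gamma \setminus C)$.

\begin{definition}[Random trees, cf.~\cite{Harris}]
An \emph{$n$-cylinder} is the set of all trees that agree with a given tree down to depth~$n$.
\emph{Events} are the members of the $\sigma$-algebra generated by the cylinders.
For $X \in \Gamma$, the probability measure~$\Pr_X$ gives an $n$-cylinder with root type~$X$
the product of the probabilities of the rules used at depths less than~$n$, and gives all other cylinders probability~$0$.
\end{definition}
The sets of trees defined above are events, by K\H{o}nig's lemma.
``Almost surely'' (a.s.) means $\Pr_X$-almost surely for every~$X$.
We use two basic properties.
\begin{description}
\item[(P1)] Conditioned on an $n$-cylinder of positive probability, the subtrees at depth~$n$ are independent,
 and those with root type~$Y$ have distribution~$\Pr_Y$.
\item[(P2)] If a property holds $\Pr_Y$-almost surely, then a.s.\ it holds for all subtrees with root type~$Y$.
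\end{description}
Here (P1) comes from the product formula, and (P2) follows from~(P1) because there are only countably many cylinders and nodes.
We also use the monotone class theorem~\cite[Theorem~3.4]{Billingsley}:
a family of sets that includes an algebra and is closed under limits of monotone sequences includes the generated $\sigma$-algebra.

A \emph{probabilistic polynomial system} (PPS) is a system $\vec{x} = \vec{f}(\vec{x})$ in which each component of~$\vec{f}$
is a polynomial whose coefficients are nonnegative rationals with sum at most~$1$.
Following~\cite{CDK}, a number that depends on the input is called \emph{PPS-expressible}
if it is a designated component of the least nonnegative solution of a PPS that can be constructed in polynomial time.

\begin{proposition}[\cite{EY,EGK,ESY}] \label{prop:pps}
If $q$ is PPS-expressible, then
\begin{enumerate}
\item[(a)] whether $q=0$ and whether $q=1$ can be decided in polynomial time;
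\item[(b)] $q$ can be compared with a given rational in polynomial space;
\item[(c)] a rational within $2^{-j}$ of~$q$ can be computed in time polynomial in $j$ and the input size.
\end{enumerate}
\end{proposition}
The next fact is classical~\cite{Harris}; a proof is in the appendix.
\begin{proposition} \label{prop:until}
Given $\Delta$, $X \in \Gamma$ and $C,\Lambda \subseteq \Gamma$, the probability $\Pr_X[C \AU \Lambda]$ is PPS-expressible.
In particular, so is $\Pr_X[\ms{AF}\Lambda]$.
\end{proposition}

\section{Parity Specifications} \label{sec:parity}

A \emph{deterministic parity tree automaton}~$\A$ has a finite set~$Q$ of states, an initial state~$q_0$,
a colouring $c : Q \to \{0,1,2,\dots\}$, and transitions $\delta(q,X,k) \in Q^k$ for $q \in Q$, $X \in \Gamma$ and all arities~$k$ of~$\Delta$.
Its run on a tree gives state~$q_0$ to the root, and gives the states $\delta(q,X,k)$ to the $k$~children of a node with state~$q$ and type~$X$.
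In a coloured tree, call a branch \emph{bad} if the largest colour that it sees infinitely often is odd.
A tree is \emph{bad} if it has a bad branch, and \emph{good} otherwise.
The automaton \emph{accepts} a tree if its run is good.

As in~\cite{CDK}, the automaton can be absorbed into the process.
The \emph{product} has types $(X,q) \in \Gamma \times Q$, coloured by~$c(q)$,
and a rule $(X,q) \tr{p} (Y_1,r_1) \cdots (Y_k,r_k)$ whenever $X \tr{p} Y_1 \cdots Y_k$ and $\delta(q,X,k) = (r_1,\dots,r_k)$.
Annotating a tree with its run is a bijection from the trees of~$\Delta$ with root~$X$ to the trees of the product with root~$(X,q_0)$.
It preserves cylinder probabilities, and it matches accepted trees with good trees.
So we fix a process with a colouring~$c$ of its types and study $\Pr_X[\text{good}]$.
This probability refers to the completion of~$\Pr_X$; that it exists will follow from Proposition~\ref{prop:seeds}.

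\subsection{The Qualitative Problem}

We begin with the fairness lemma.
It says that if a target can be reached within~$C$ from every type in~$C$,
then a tree that survives in~$C$ does reach the target.

\begin{lemma}[Fairness] \label{lem:fair}
Let $C \subseteq \Gamma$ and let $E$ be an event. Suppose that
\[
 \Pr_Y[\,t \text{ has a $C$-path to a node $v$ with } t_v \in E\,] > 0 \qquad \text{for all } Y \in C.
\]
Then a.s.\ a tree~$t$ with a $C$-branch has a $C$-path to a node~$v$, other than the root, with $t_v \in E$.
\end{lemma}
\begin{proof}
Let $p>0$ be a lower bound on the finitely many probabilities in the hypothesis.
Let $D$ be the event that $t$ has a $C$-path to a non-root node~$v$ with $t_v \in E$.
Fix $X \in \Gamma$. We claim that every event~$Z$ satisfies
\begin{equation} \label{eq:key}
 \Pr_X[Z \cap D] \ \ge\ p \cdot \Pr_X[Z \cap \ms{EG}\,C].
\end{equation}
Let $Z$ be an $n$-cylinder with $n \ge 1$ for which the right-hand side is nonzero.
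Then the trees in~$Z$ share a $C$-path to some node~$u$ of depth~$n$.
By~(P1), with conditional probability at least~$p$ this path extends inside~$t_u$ to a witness for~$D$.
Hence $\Pr_X[Z \cap D] \ge p \cdot \Pr_X[Z]$, which gives~\eqref{eq:key}.
Every finite union of cylinders is a disjoint union of $n$-cylinders for some $n \ge 1$,
so \eqref{eq:key} holds on the algebra of these unions.
It is preserved by monotone limits, so by the monotone class theorem it holds for all events.

Now take for~$Z$ the complement of~$D$. Then \eqref{eq:key} says $\Pr_X[(\ms{EG}\,C) \setminus D] = 0$.
\qed
\end{proof}

Call a type~$Y$ \emph{odd} if $c(Y)$ is odd.
For such a~$Y$, delete all types of colour greater than~$c(Y)$ from the type graph,
and let $C_Y$ be the set of remaining types from which $Y$ is still reachable.
A node~$u$ of a tree~$t$ is a \emph{$Y$-seed} if it has type~$Y$ and $t_u$ has a $C_Y$-branch.
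A \emph{seed} is a $Y$-seed for some odd~$Y$.

\begin{proposition} \label{prop:seeds}
\textup{(a)} Every bad branch contains infinitely many seeds.
\textup{(b)}~Almost surely, a tree with a seed is bad.
\end{proposition}
\begin{proof}
(a) Among the types that occur infinitely often on the branch, choose a type~$Y$ of largest colour. It is odd.
From some node on, the branch sees no colour above~$c(Y)$ and keeps returning to~$Y$, so it stays in~$C_Y$.
All its $Y$-nodes from there on are seeds.

(b) Fix an odd~$Y$, and let $E$ be the event that the root is a $Y$-seed.
We may assume $\Pr_Y[E]>0$, since otherwise by~(P2) there is a.s.\ no $Y$-seed.
Then Lemma~\ref{lem:fair} applies to $C_Y$ and~$E$.
Indeed, from each $X \in C_Y$ the type graph has a walk to~$Y$ within~$C_Y$.
Some cylinder with root type~$X$ realises this walk as a path to its last level,
and by~(P1) the end of that path is a $Y$-seed with conditional probability~$\Pr_Y[E]$.

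By the lemma and~(P2), a.s.\ every $Y$-seed is joined, through types in~$C_Y$, to a $Y$-seed strictly below it.
Start at any $Y$-seed and iterate.
The resulting branch visits~$Y$ infinitely often and eventually sees no colour above~$c(Y)$, so it is bad.
\qed
\end{proof}

So, up to a null set, the bad trees are the trees with a seed. Define
\[
 B := \{ X \in \Gamma \mid \Pr_X[\,t \text{ has a seed}\,] > 0 \}.
\]

\begin{theorem} \label{thm:qual}
We have $\Pr_X[\text{good}] = 1$ if and only if $X \notin B$, and $B$ can be computed in polynomial time.
\end{theorem}
\begin{proof}
The first claim follows from Proposition~\ref{prop:seeds}.
By (P1) and~(P2), a type lies in~$B$ if and only if it can reach an odd~$Y$ with $\Pr_Y[\ms{EG}\,C_Y] > 0$,
that is, with $\Pr_Y[\ms{AF}(\Gamma \setminus C_Y)] \ne 1$.
Graph search finds the sets~$C_Y$, and Propositions \ref{prop:until} and~\ref{prop:pps}(a) provide the test.
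\qed
\end{proof}

\begin{example} \label{ex:running}
For the process~\eqref{eq:example}, put $c(R)=1$ and $c(J)=c(H)=0$. Then $C_R = \{J,R\}$.
The probabilities of $\ms{AF}\{H\}$ form the least nonnegative solution of $x_J = 0.6x_J^2 + 0.1x_R + 0.3$ and $x_R = x_J$,
namely $x_J = x_R = \frac12$.
So an $R$-node is a seed with probability~$\frac12$, and $B = \{J,R\}$.
\end{example}

\subsection{The Quantitative Problem}

A second application of the lemma shows that $B$ determines the probability itself.

\begin{proposition} \label{prop:quant}
Almost surely, a tree is bad if and only if it has a $B$-branch.
\end{proposition}
\begin{proof}
By~(P2) and the definition of~$B$, a.s.\ every node whose subtree contains a seed has its type in~$B$.
In other words, a.s.\ every path to a seed is a $B$-path.
With Proposition~\ref{prop:seeds}(a), this shows that a.s.\ every bad branch is a $B$-branch.
It also shows that Lemma~\ref{lem:fair} applies to $B$ and the event that the root is a seed.
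So a.s.\ a tree with a $B$-branch has a seed, and is bad by Proposition~\ref{prop:seeds}(b).
\qed
\end{proof}

\begin{theorem} \label{thm:main}
Given a branching process, a type~$X$ and a deterministic parity tree automaton~$\A$,
the probability $\Pr_X[\A \text{ accepts } t]$ is PPS-expressible.
Hence it can be compared with $0$ and~$1$ in polynomial time, compared with any rational in polynomial space,
and approximated within~$2^{-j}$ in time polynomial in $j$ and the input size.
\end{theorem}
\begin{proof}
Pass to the product, which takes polynomial time.
There $\Pr_Y[\text{good}] = \Pr_Y[\ms{AF}(\Gamma \setminus B)]$ for every type~$Y$, by Proposition~\ref{prop:quant}.
Compute~$B$ by Theorem~\ref{thm:qual}, and apply Propositions \ref{prop:until} and~\ref{prop:pps}.
\qed
\end{proof}

\begin{example}
In Example~\ref{ex:running} we obtain $\Pr_J[\text{good}] = \Pr_J[\ms{AF}\{H\}] = \frac12$, as claimed in the introduction.
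\end{example}

\section{Logic Specifications} \label{sec:logic}

The treatment of PTTL in~\cite{CDK} uses a fourth unfolding procedure. Lemma~\ref{lem:fair} replaces that one too.

\begin{definition}[PTTL~\cite{CDK}]
Let each type be labelled with a set of atomic propositions.
PTTL formulae are Boolean combinations of~$\top$, atomic propositions and formulae $[\psi]_{\bowtie r}$.
Here $\mathord{\bowtie} \in \{<,\le,\ge,>\}$, the number $r \in [0,1]$ is rational,
and $\psi$ is one of the CTL operators $\ms{AX}$, $\ms{EX}$, $\ms{AU}$, $\ms{EU}$, $\ms{AR}$, $\ms{ER}$ applied to PTTL formulae.
PTTL formulae are evaluated at types, and $\psi$ is evaluated on trees as in CTL.
A type~$X$ satisfies $[\psi]_{\bowtie r}$ if $\Pr_X[\psi] \bowtie r$.
The \emph{qualitative fragment} allows only $r \in \{0,1\}$.
\end{definition}

\begin{theorem}
Whether a type satisfies a PTTL formula can be decided in polynomial space, and in polynomial time for the qualitative fragment.
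\end{theorem}
\begin{proof}
We evaluate subformulae bottom-up, so the arguments of each operator are known sets of types.
By Proposition~\ref{prop:pps} it suffices to show that $\Pr_X[\psi]$ or $1-\Pr_X[\psi]$ is PPS-expressible.
As $\ms{EX}$, $\ms{ER}$, $\ms{AR}$ are the duals of $\ms{AX}$, $\ms{AU}$, $\ms{EU}$, only the latter three need attention.
For $\ms{AX}$ the probability is a sum of rule probabilities, and $\ms{AU}$ is covered by Proposition~\ref{prop:until}.

For $C \EU \Lambda$, replace the rules of each $Y \in \Lambda$ by $Y \tr{1} Y$.
This does not change the probability, because a witnessing path can be cut at its first $\Lambda$-node.
Let $K$ be the set of types that have a walk to~$\Lambda$ in the type graph with all vertices but the last in~$C$.
Then $\Lambda \subseteq K \subseteq C \cup \Lambda$.
A witness for $C \EU \Lambda$ is a $K$-path, and it extends to a $K$-branch.
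Conversely, Lemma~\ref{lem:fair} applies to $K$ and the event that the root has its type in~$\Lambda$.
So a.s.\ a tree with a $K$-branch has a $K$-path to~$\Lambda$, and cutting it at its first $\Lambda$-node gives a witness.
Hence $1-\Pr_X[C \EU \Lambda] = \Pr_X[\ms{AF}(\Gamma \setminus K)]$ in the modified process, and Proposition~\ref{prop:until} applies.
\qed
\end{proof}

\section{Conclusions and Future Work} \label{sec:conclusions}

The upper bounds of~\cite{CDK} all follow from the extinction equations and one fairness property of random trees.
The proof of Proposition~\ref{prop:quant} uses nothing about growth rates or criticality;
these matter only inside the quoted algorithms for polynomial systems.
It does use that rejection is witnessed by a single branch.
This fails for game automata~\cite{MM}, and it would be interesting to know whether seeds have a useful analogue there.

\appendix

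\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:until}}

Take one variable~$x_Y$ for each type. Put $f_Y := 1$ for $Y \in \Lambda$, put $f_Y := 0$ for $Y \notin C \cup \Lambda$, and put
\[
 f_Y(\vec{x}) := \sum_{Y \tr{p} Y_1 \cdots Y_k} p \, x_{Y_1} \cdots x_{Y_k} \qquad \text{for } Y \in C \setminus \Lambda .
\]
This is a PPS, and it can be written down in polynomial time.
By (P1) and induction on~$n$, the $Y$-component of the iterate $\vec{f}^n(\vec{0})$ is the $\Pr_Y$-probability
that every branch meets~$\Lambda$ at a depth less than~$n$, having seen only types in~$C$ before.
By K\H{o}nig's lemma these events increase to $C \AU \Lambda$.
So the iterates converge to the vector $(\Pr_Y[C \AU \Lambda])_{Y \in \Gamma}$, which is a solution because $\vec{f}$ is continuous.
Since $\vec{f}$ is monotone, every nonnegative solution lies above all the iterates, and hence above their limit.
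\qed

\end{document}
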